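\documentclass{article}

\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}{\noindent\textsc{Proof: }}
{\hspace{\stretch{1}}$\Box$\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title{Matroids whose Orlik--Solomon algebras\\ and Chow rings are not cohomology rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

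\begin{abstract}
By work of Swartz and Engstr\"om, every matroid has a topological model that imitates the link of a complex hyperplane arrangement. Every matroid also has an Orlik--Solomon algebra and a Chow ring, which imitate the cohomology of the complement and of its wonderful compactification. We show that these two rings in general have no topological model at all.

The Orlik--Solomon algebra of the binary projective geometry $\PG(3,2)$ is not the integral cohomology ring of any space. Neither is the Chow ring of a matroid with a large binary projective geometry as a minor. The second result holds already modulo two, whatever degree is given to the generators.
\end{abstract}

\section{Introduction}

Swartz \cite{S} represented every matroid by homotopy spheres of codimension one, and he proposed to look for a similar theory modelled on complex hyperplane arrangements. Anderson \cite{A} gave an explicit representation, and Engstr\"om \cite{E} constructed arrangements in all codimensions, among them the codimensions $1$, $2$ and $4$ of real, complex and quaternionic hyperplanes. In codimension two the union of his spheres has the homology that the link of a complex arrangement would have.

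The spaces most studied for a complex arrangement are its complement and the wonderful compactification of the projectivized complement. Their cohomology rings are the Orlik--Solomon algebra $\OS(M)$ \cite{OS} and the Chow ring $\CH(M)$ \cite{DP,FY} of the matroid $M$. Both rings are defined for all matroids, and $\CH(M)$ always satisfies Poincar\'e duality, hard Lefschetz and the Hodge--Riemann relations \cite{AHK}. The least one could ask of a complex representation theory for all matroids is that it provides \emph{some} space with cohomology ring $\OS(M)$, and some space with cohomology ring $\CH(M)$. We prove that both requests are impossible.
\begin{itemize}
\item The Non-realization Theorem~\ref{theorem:os} says that no space has the Orlik--Solomon algebra of $\PG(3,2)$ as its integral cohomology ring. This matroid has fifteen points and rank four, and no smaller rank is possible.
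\item The Non-realization Theorem~\ref{theorem:chow} says that for each $d\geq 1$ there is an $n$ with the following property. If $M$ has a $\PG(n,2)$ minor, then $\CH(M)\otimes\F_2$, with generators in degree $d$, is not the mod $2$ cohomology ring of any space.
\end{itemize}
The case $d=2$ shows that $\CH(M)$ is not an integral cohomology ring. For $M=\PG(n,2)$ this happens even though $\CH(M)$ is the Chow ring of a smooth projective rational variety over $\F_2$. Our proof gives no explicit value of $n$, and we do not know if there are similar obstructions at odd primes.

Several positive results were known. The Orlik--Solomon algebra is a cohomology ring for orientable matroids \cite{GR,BZ2}, and it is the cohomology of the complement for topological line arrangements \cite{Su}. The ring $\CH(M)\otimes\Q$ is always a rational cohomology ring \cite{Q}, and it is a subring of the cohomology of a toric variety \cite{FY,Bi}. The earlier negative results that we know of exclude geometric models of special kinds. Ruberman and Starkston \cite{RS} and Aceto and Golla \cite{AG} obstruct arrangements of spheres in $\mathbb{CP}^2$. Achinger and Zdanowicz \cite{AZ} show that the wonderful variety of $\PG(3,p)$ does not lift to characteristic zero, and Hu and Zhang \cite{HZ} obstruct lifts of other varieties by their $\ell$-adic cohomology rings.

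Section 2 collects what we need about Massey products and $E_\infty$-algebras. Chow rings are treated in Section 3, and the Orlik--Solomon algebra of $\PG(3,2)$ in Section 4. These two sections are independent of each other.

\section{Tools from algebra and topology}

Both obstructions come from the first layer of structure that cochains have beyond the cup product. We describe it by nilpotent groups for Section 4, and by truncated $E_\infty$-algebras for Section 3.

\subsection{Massey products and the pentagon}

Our Lie algebras are over $\Q$, graded, and finitely generated in degree one. We write $\ff$ for the free Lie algebra on $\xi,\eta$. Let $N_k(\fg)$ be $\fg/\fg_{>k}$ with the Baker--Campbell--Hausdorff group law. A class in $H^1(X;\fg_1)$ is also viewed as a homomorphism $\pi_1X\to\fg_1$. The first lemma is a standard description of triple Massey products.

\begin{lemma}[Massey lemma]\label{lemma:massey}
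Let $X$ be path connected and let $\omega\in H^1(X;\fg_1)$ satisfy $[\omega,\omega]=0$. Then $\omega$ lifts to a homomorphism $\omega+b:\pi_1X\to N_2(\fg)$, where $b$ takes values in $\fg_2$. The obstruction $m\in H^2(X;\fg_3)$ to a further lift to $N_3(\fg)$ is natural in $\fg$, and:
\begin{itemize}
\item[(a)] $[\omega,m]=0$.
\item[(b)] The other lifts are given by $b+\beta$ with $\beta\in H^1(X;\fg_2)$, and their obstructions are $m+[\omega,\beta]$.
\item[(c)] Let $\fg=\ff$ and $\omega=a\xi+a'\eta$ for integral classes $a,a'$ whose integral cup product is zero. Put $q(g)=a(g)a'(g)+a(g)+a'(g)$. Then there is a lift in which the coefficient of $[\xi,\eta]$ is $\frac12q$ modulo $\Z$, and for which the coefficients of $[\xi,[\xi,\eta]]$ and $[\eta,[\xi,\eta]]$ in $m$ are integral classes.
\end{itemize}
\end{lemma}

\begin{proof}
The first obstruction is $\frac12[\omega,\omega]$, and $H^2(\pi_1X)$ injects into $H^2(X)$. Put $s(g)=\omega(g)+b(g)\in N_4(\fg)$ and write $s(g)s(h)=c(g,h)s(gh)$. Then $c$ is a cocycle with values in $\fg_3\oplus\fg_4$, on which $g$ acts by $1+\ad\omega(g)$, and its first component represents $m$. The connecting map of this extension of modules is $[\omega,\cdot\,]$, which gives (a). The part of the first component that involves $b$ is $\frac12[\omega(g),b(h)]+\frac12[b(g),\omega(h)]$, which gives (b).

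For (c), let $\Phi$ be the free group on $\xi,\eta$, with lower central series $\gamma_k$. The quotient $\Phi/\gamma_3$ is the subgroup of $N_2(\ff)$ of all $i\xi+j\eta+k[\xi,\eta]$ with $i$, $j$ and $k-ij/2$ in $\Z$. Since the integral cup product vanishes, $\omega$ lifts to this subgroup. The next obstruction then comes from $H^2(X;\gamma_3/\gamma_4)$, so it is integral. Finally add $\frac12(a+a')[\xi,\eta]$ to the lift, which does not change $m$.
\end{proof}

Let $\fp$ be the Lie algebra of five points on a sphere. It has generators $x_{ij}=x_{ji}$ for distinct $i,j\in\{1,\ldots,5\}$, and relations $\sum_jx_{ij}=0$ and $[x_{ij},x_{kl}]=0$ for distinct $i,j,k,l$. We use the following standard facts \cite{Dr,I}. The linear relations imply $x_{34}=x_{12}+x_{15}+x_{25}$. Killing the four generators $x_{kj}$ gives a surjection $\pi_k:\fp\to\ff$. It sends the three pairs of commuting generators that avoid $k$ to $\xi$, $\eta$ and $-\xi-\eta$. Its kernel $\fk_k$ is free on any three of the $x_{kj}$.

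For derivations that preserve the conjugacy classes of the generators, part (b) of the next lemma goes back to Drinfeld and Ihara \cite{Dr,I}. We need it for all derivations.

\begin{lemma}[Pentagon lemma]\label{lemma:pentagon}
\begin{itemize}
\item[(a)] An element of $\fp_3$ that commutes with $x_{12}+x_{34}$ and $x_{13}+x_{24}$ is zero.
\item[(b)] Every derivation of $\fp$ that raises degrees by two is inner.
\end{itemize}
\end{lemma}

\begin{proof}
The five kernels $\fk_k$ meet in zero in degree three. Indeed, a common element is a Lie polynomial in $a=x_{13}$, $b=x_{14}$, $c=x_{15}$ that vanishes when any of $a,b,c,a+b+c$ is set to zero. By the first three conditions it is $\lambda[a,[b,c]]+\mu[b,[c,a]]$, and the last one reads $\lambda[a,[a,b]]+\mu[b,[a,b]]=0$. This proves (a), since the images of the two elements under each $\pi_k$ generate $\ff$, which has no center.

Let $D$ be as in (b). The generator $x_{kj}$ commutes with three generators whose images under $\pi_k$ generate $\ff$. Thus $\pi_kDx_{kj}$ is central, hence zero. So $D$ preserves $\fk_k$ and induces a derivation $D_k$ of $\ff$.

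Put $z=x_{12}$. We claim that $Dz\in[z,\fp_2]$. We know that $Dz$ lies in $I=\fk_1\cap\fk_2$, the ideal of $\fk_1$ generated by $z$. The quotient $\fq=\fk_1/I$ is free on $a,b$, and $u\mapsto\ad(u)z$ identifies the enveloping algebra $U(\fq)$ with $I/[I,I]$. The elements $x_{34},x_{35},x_{45}$ commute with $z$ and act on $\fq$, and so on $U(\fq)$, as $\ad c$, $\ad b$, $\ad a$. They generate $\fp$ modulo $\fk_1$. Hence $[z,\fp_3]=[z,(\fk_1)_3]$, and the image of this space in $U(\fq)$ lies in $\fq$.

Let $u\in U(\fq)$ be the class of $Dz$. The equation $[x_{34},Dz]=[z,Dx_{34}]$ and its two analogues give $[\fq_1,u]\subseteq\fq$. Identify $U(\fq)$ with $\mathrm{Sym}(\fq)$ as a $\fq$-module, and let $\sigma$ be the component of $u$ in $\mathrm{Sym}^2(\fq_1)$. Then $[a,\sigma]=(\partial\sigma/\partial b)[a,b]$ and $[b,\sigma]=-(\partial\sigma/\partial a)[a,b]$ vanish. So $\sigma=0$ and $u\in\fq_2$. Since $[I,I]_3=[z,I_2]$, the claim follows.

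By symmetry the claim holds for all generators. Thus $D_k\xi=\lambda[\xi,[\xi,\eta]]$ and $D_k\eta=\mu[\eta,[\xi,\eta]]$, and the claim for $\xi+\eta$ gives $\lambda=\mu$. So each $D_k$ is inner. The element $[x_{ij},x_{ik}]$ survives exactly under the two projections with index outside $\{i,j,k\}$. After subtracting an inner derivation we may therefore assume $D_1=\cdots=D_4=0$. Then $Dx_{i5}$ lies in all five kernels, so $D$ kills the ideal $\fk_5$. It follows that $D(\fp_1)$ commutes with $x_{15}$. But $D(\fp_1)$ lies in degree three of the free Lie algebra $\fk_1$, which has $x_{15}$ as a generator. Hence $D=0$.
\end{proof}

\subsection{Thickenings of rings}

Fix $d\geq1$. In this subsection and in Section 3, rings are commutative $\F_2$-algebras unless we say otherwise.

\begin{definition}
A \emph{thickening} of a ring $R$ by an $R$-module $N$ is an $E_\infty$-algebra $\widetilde R$ over $\F_2$ with $\pi_0\widetilde R=R$, $\pi_d\widetilde R=N$, and no other homotopy groups.
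\end{definition}

We use four operations on thickenings. They also apply to diagrams of thickenings, and in particular to thickenings with a group action.
\begin{itemize}
\item A ring map $R'\to R$ gives the \emph{pullback} $R'\times_R\widetilde R$, a thickening of $R'$ by $N$.
\item A module map $N\to N'$ gives the \emph{pushforward}, a thickening of $R$ by $N'$ that receives a map from $\widetilde R$. Indeed, $\widetilde R\to R$ is a square-zero extension by \cite[Corollary 7.4.1.28]{L}, applied in the category of diagrams. So it is given by a derivation from $R$ to $N[d+1]$, which we compose with $N\to N'$.
\item The fiber product over $R$ of thickenings by modules $N_m$ is a thickening by $\prod_mN_m$.
\item For $t\in R$ the localization $\widetilde R[t^{-1}]$ is a thickening of $R[t^{-1}]$ by $N[t^{-1}]$. By its universal property it is functorial in the set of inverted elements.
\end{itemize}

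If a finite group $\Gamma$ acts on $\widetilde R$, then the homotopy fixed points fit in an exact sequence
\[ 0\to H^d(\Gamma;N)\to\pi_0\widetilde R^{h\Gamma}\to R^\Gamma. \]
The first term is an ideal of square zero, since $2d>d$. For a group $C=\{1,\gamma\}$ of order two, the product $a\otimes b\mapsto a\cdot\gamma b$ is equivariant for the action that swaps the factors. This defines the \emph{norm} $\Nm:R\to\pi_0\widetilde R^{hC}$, as in \cite{Ev}. The norm is natural and multiplicative, it lifts $a\cdot\gamma a$, and
\[ \Nm(a+b)=\Nm(a)+\Nm(b)+\mathrm{tr}(a\cdot\gamma b), \]
where $\mathrm{tr}$ is the additive transfer. Let $w$ generate $H^1(C;\F_2)$. For the trivial action,
\[ \Nm(a)=a^2+w^dQ(a), \]
where $Q:R\to N$ is the Dyer--Lashof operation $Q_d$. It commutes with maps of thickenings.

\begin{lemma}[Cochain lemma]\label{lemma:cochain}
If $H=H^*(X;\F_2)$ vanishes in all degrees not divisible by $d$, then $H$ has a thickening by $H$ with $Q(h)=h$ for all $h\in H^d$.
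\end{lemma}

\begin{proof}
Let $\F_2[\beta]$ be the strictly commutative algebra with $\beta$ in homological degree $d$. Take the truncation of $C^*(X;\F_2)\otimes\F_2[\beta]$ to degrees $0,\ldots,d$. It has $\pi_0=\bigoplus H^{di}\beta^i$ and $\pi_d=\bigoplus H^{di}\beta^{i+1}$. We have $Q_j\beta=0$ for $j>0$, and $Q_dh=\mathrm{Sq}^0h=h$. The Cartan formula \cite{M} gives $Q_d(h\beta)=h\beta^2$.
\end{proof}

\section{Chow rings without a space}

We first find a small ring with a group action that no space can realize. Failures of equivariant realization go back to Carlsson \cite{C}. We then hide the group action, as monodromy, in the flats of a large binary matroid.

\begin{definition}
Let $M$ be a loopless matroid on $E$ with rank function $r$. Let $L$ be a set of flats that contains $\emptyset$ and $E$ and is closed under joins. Take a variable $x_F$ of degree one for each nonempty $F\in L$, and put $x_\emptyset=1$ and $h_G=\sum_{F\geq G}x_F$. The ring $\CH_2(L)$ is the quotient of $\F_2[x_F]$ by
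\[ x_Fx_G \quad (F,G\textrm{ incomparable}), \qquad x_Fh_G^{\,r(G)-r(F)} \quad (F<G). \]
\end{definition}

If $L$ consists of all flats, the same presentation over $\Z$ defines $\CH(M)$. This ring is free as a group, and $x_E^{r(E)-1}$ is a basis of its top degree \cite{FY}. We often use that the first relations imply
\begin{equation}\label{eq:join}
x_Fh_G=x_Fh_{F\vee G}\qquad\textrm{if }G\not\leq F.
\end{equation}
In general $\CH_2(L)$ is the mod $2$ Chow ring of a polymatroid. Poincar\'e duality for polymatroids is due to Pagaria and Pezzoli \cite{PP}; see also \cite{CHLSW}. We include a proof because we need it modulo two.

\begin{lemma}[Duality lemma]\label{lemma:duality}
The top degree of $\CH_2(L)$ is spanned by $x_E^{r(E)-1}\neq0$, and $\CH_2(L)$ embeds in $\CH(M)\otimes\F_2$. Every graded ring that contains $\CH_2(L)$ retracts onto it as a $\CH_2(L)$-module.
\end{lemma}

\begin{proof}
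Put $n=r(E)$. For a flat $\Phi$ of $M$, let $\Phi^\circ$ be the largest member of $L$ below $\Phi$. Send $x_F$ to the sum of all $x_\Phi$ with $\Phi^\circ=F$, so that $h_G$ goes to $h_G$. The first relations are preserved because $\Phi\mapsto\Phi^\circ$ preserves order, and the second ones by (\ref{eq:join}) and submodularity. We get a ring map to $\CH(M)\otimes\F_2$, and the image of $x_E^{n-1}$ is nonzero.

For a chain $\emptyset=F_0<F_1<\cdots<F_{k+1}=E$ in $L$, put $g_i=r(F_i)-r(F_{i-1})$. The second relations replace variables by variables of larger flats. So $\CH_2(L)$ is spanned by the monomials
\[ \mu=x_{F_1}^{a_1}\cdots x_{F_k}^{a_k}x_E^{a},\qquad 0<a_i<g_i,\quad 0\leq a<g_{k+1}. \]
In particular $x_E^{n-1}$ spans the top degree. The same rewriting shows:
\begin{itemize}
\item[($*$)] A monomial divisible by $x_F$, with $F<E$, vanishes if it has at least $n-r(F)$ factors indexed by flats strictly above $F$.
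\end{itemize}
Define $\mu^*$ by $\mu\mu^*=x_{F_1}^{g_1}\cdots x_{F_k}^{g_k}x_E^{g_{k+1}-1}$. If $k>0$, write this product as $x_{F_1}^{g_1}\nu$. By ($*$), $\nu$ is killed by $x_{F_1}x_{F_2}$ and by every $x_G$ with $G>F_1$ and $G\neq F_2$. Hence $0=h_{F_1}^{g_1}\nu=x_{F_1}^{g_1}\nu+x_{F_2}^{g_1}\nu$, and $\mu\mu^*=x_E^{n-1}$ by induction on $k$.

Suppose that $\mu'\mu^*\neq0$ for a monomial $\mu'$ of the same degree as $\mu$. By ($*$), $\mu'$ has at most as many factors above each $F_i$ as $\mu$ has. So, with the flats of both monomials listed in decreasing order, $\mu'$ is termwise below $\mu$. The matrix of products $\mu'\mu^*$ is therefore unitriangular, and the pairing into the top degree is perfect. This makes the ring map above injective. Given a larger graded ring, choose a linear form $\lambda$ on it, supported in degree $n-1$, with $\lambda(x_E^{n-1})=1$. The retraction $\rho$ is defined by $\lambda(\rho(y)a)=\lambda(ya)$ for all $a\in\CH_2(L)$.
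\end{proof}

We now define the small ring. Let $q\geq\max(d,2)$ be a power of two, and put $c=q+1$. Let $\Gamma$ be the additive group of $\F_{2^c}$. It acts on the $2c$-dimensional binary space $U=\F_{2^c}^2$ by $\gamma(u,u')=(u,u'+\gamma u)$, and it permutes the pairwise complementary subspaces $G_a=\{(u,au)\}$, $a\in\Gamma$, simply transitively. Choose a hyperplane $G_0'\supset G_0$, with translates $G_a'\supset G_a$. Put
\[ K=\{0,U\}\cup\{G_a,G_a'\mid a\in\Gamma\},\qquad B=\CH_2(K),\qquad h=x_U. \]
The group $\Gamma$ acts on $B$. The top degree of $B$ is spanned by $h^{2c-1}$.

\begin{lemma}[Symmetry lemma]\label{lemma:symmetry}
Let $\widetilde B$ be a thickening of $B$ by $B$ with an action of $\Gamma$ that induces the given action on both homotopy groups. Let $\widetilde H$ be a thickening of $\F_2[h]$ with trivial action. Then there is no equivariant map $\widetilde H\to\widetilde B$ that sends $h$ to $h\in\pi_0\widetilde B$ and $Q(h)$ to $h\in\pi_d\widetilde B$.
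\end{lemma}

\begin{proof}
Such a map lifts $h$ to a class $\tilde h\in\pi_0\widetilde B^{h\Gamma}$. Since $h^{2c}=0$ in $B$, the power $e=\tilde h^{2c}$ lies in $H^d(\Gamma;B)$. Let $C=\{1,\gamma\}$ be any subgroup of order two. We compute $\Nm(h^c)$ in two ways. Since $c$ is odd,
\[ \Nm(h^c)=(\tilde h^2+w^dh)^c=e|_C+w^dh^{2c-1}. \]
Put $y=x_{G_0}$, $y'=x_{G_0'}$ and $x=y+y'$. The relations $y'h=0$, $y(h+y')^q=0$ and $(h+x)^{q+1}=0$ give
\[ h^c=xh^q+(h+x)x^q=y\,y'^{\,q}+(h+x)x^q. \]
The product of $y$ or $y'$ with $\gamma y$ or $\gamma y'$ is zero. So the norm of the last sum has no transfer term, and $\Nm(y')$ and $\Nm(x)$ lie in the ideal $H^d(C;B)$ of square zero. Hence $\Nm(h^c)=0$, and $e|_C=w^dh^{2c-1}$.

The coefficient of $h^{2c-1}$ in $e$ is a class in $H^d(\Gamma;\F_2)$, that is, a form of degree $d$ in $c$ variables. We have shown that it takes the value $1$ at all $2^c-1$ nonzero points of $\Gamma$. But the values of a polynomial of degree less than $c$ on $\F_2^c$ sum to zero.
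\end{proof}

Next we build the large lattice. Choose a finite $(d+2)$-connected simplicial complex $\Delta$ with a free action of $\Gamma$, such that $\Delta\to\Delta/\Gamma$ is a covering of simplicial complexes. A subdivided join of $d+4$ copies of $\Gamma$ will do. Faces are nonempty, and $\bar\sigma$ denotes the image of a face $\sigma$. For a face $\bar\tau$ of $\Delta/\Gamma$ let $U_{\bar\tau}=(\{\textrm{lifts of }\bar\tau\}\times U)/\Gamma$. Each lift of $\bar\tau$ identifies $U$ with $U_{\bar\tau}$. For $m\geq1$ put
\[ V_m=\bigoplus_{\bar\tau}(U_{\bar\tau}\oplus\F_2^m),\qquad F_\sigma=\bigoplus_{\bar\tau\not\supseteq\bar\sigma}(U_{\bar\tau}\oplus\F_2^m). \]
Every $\bar\tau\supseteq\bar\sigma$ has a unique lift containing $\sigma$. These lifts give a diagonal embedding $\iota_\sigma:U\to\bigoplus_{\bar\tau\supseteq\bar\sigma}U_{\bar\tau}$. For $G\in K$ define
\[ [\sigma,G]=F_\sigma\oplus\iota_\sigma(G), \]
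and let $L_m$ consist of these subspaces together with $0$ and $V_m$. For $\sigma\subseteq\tau$ we have $\iota_\sigma=\iota_\tau$ modulo $F_\tau$. This gives the following description.
\begin{itemize}
\item We have $[\gamma\sigma,\gamma G]=[\sigma,G]$. The members above $[\sigma,G]$ are $V_m$ and the distinct subspaces $[\tau,G']$ with $\tau\supseteq\sigma$ and $G'\supseteq G$.
\item If $\sigma\cup\tau$ is a face, then $[\sigma,G]+[\tau,G']=[\sigma\cup\tau,G+G']$. If $\bar\sigma\cup\bar\tau$ is not a face, then the sum is $V_m$. So $L_m$ is closed under joins.
\item The difference in dimension from $[\sigma,G]$ to $[\sigma,G']$ is $\dim G'-\dim G$. For all other strict inclusions it is at least $m$.
\end{itemize}
The poset $L_m$ does not depend on $m$. Write $V$ for its top element. Let $R$ be the quotient of the polynomial ring on its nonzero elements by the products of incomparable variables and by
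\begin{equation}\label{eq:R}
x_{[\sigma,G]}\,h_{[\sigma,G']}^{\,\dim G'-\dim G}\qquad (G<G'\textrm{ in }K).
\end{equation}
Then $R\to\CH_2(L_m)$ is an isomorphism in degrees less than $m$. Let $\widehat R=\prod_jR^j$, and put
\[ t_\sigma=x_{[\sigma,0]},\qquad h=x_V+\sum_{\bar\tau}x_{[\tau,U]}. \]
The subspaces $[\tau,0]$ and $[\tau,U]$ depend only on $\bar\tau$.

\begin{lemma}[Monodromy lemma]\label{lemma:monodromy}
There is no thickening $\widetilde R$ of $R$ by $\widehat R$ with $Q(h)=h$.
\end{lemma}

\begin{proof}
From $\widetilde R$ we construct the data excluded by Lemma~\ref{lemma:symmetry}. Let $J$ be the poset of nonempty chains of faces of $\Delta$. Diagrams of vector spaces over $J$ are coefficient systems on the barycentric subdivision of $\Delta$, and their derived limits are the cohomology groups. For $s\in J$ let $R_s$ and $\widehat R_s$ be obtained by inverting the $t_\sigma$ with $\sigma\in s$. Let $\St(s)$ be the set of faces that contain all members of $s$. A variable $x_{[\tau,G]}$ with $G\neq0$ vanishes in $R_s$ unless it can be written with $\tau\in\St(s)$, and then this expression is unique.

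\emph{Step 1: A ring map $B\to R_s$.} Define
\[ f_s(h)=h,\qquad f_s(x_G)=\sum_{\tau\in\St(s)}x_{[\tau,G]}\quad\textrm{for }0<G<U. \]
Then $f_s(h_G)=h_{[\sigma,G]}$ in $R_s$ for all $\sigma\in s$ and $G\neq0$. We check the relations of $B$. If $G,G'$ are incomparable, then so are $[\tau,G]$ and $[\tau',G']$ for all $\tau,\tau'\in\St(s)$. The element $h_{[\sigma,G]}^{\dim G}$ is killed by the unit $t_\sigma$. For $0<G<G'$ we have $x_{[\tau,G]}h_{[\sigma,G']}=x_{[\tau,G]}h_{[\tau,G']}$ by (\ref{eq:join}), so (\ref{eq:R}) gives the remaining relations. The maps $f_s$ commute with $R_s\to R_{s'}$ for $s\subseteq s'$. Moreover $R_{\gamma s}=R_s$ and $f_{\gamma s}\circ\gamma=f_s$.

\emph{Step 2: A module map in the other direction.} For a family $\theta=(\tau_a)_{a\in\Gamma}$ of faces in $\St(s)$, define a ring map
\[ \psi_\theta:R_s\to B[t_\sigma^{\pm1}\mid\sigma\in s] \]
by
\[ t_\sigma\mapsto t_\sigma\ \ (\sigma\in s),\qquad x_{[\tau_a,G_a]}\mapsto x_{G_a},\qquad x_{[\tau_a,G_a']}\mapsto x_{G_a'},\qquad x_V\mapsto h, \]
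and send all other variables to zero. Among the surviving variables, only those belonging to different $a$ are incomparable, and their images have product zero. If the first factor in (\ref{eq:R}) survives, write it with its face in $s$ or in $\theta$. Then (\ref{eq:R}) is sent to a multiple of the relation $x_Gh_{G'}^{\dim G'-\dim G}$ of $B$. So $\psi_\theta$ is well defined, and $\psi_\theta f_s$ is the inclusion of $B$.

Let $\lambda_\theta:R_s\to B$ be the constant term of $\psi_\theta$. It is $B$-linear and preserves degrees. Since $B$ is finite dimensional, it extends to $\widehat R_s$. If $s\subseteq s'$ and $\theta$ lies in $\St(s')$, then the maps $\lambda_\theta$ for $s$ and $s'$ agree on $\widehat R_s$.

Let $\mathcal{C}(s)$ be the space of functions $\St(s)\to\F_2$. Let $\mathcal{P}(s)$ be the space of functions of $\theta$ of the form $\sum_a\phi_a(\tau_a)$ with $\phi_a\in\mathcal{C}(s)$. Both are diagrams over $J$ by restriction. The value of $\lambda_\theta$ on a monomial is zero if the monomial involves two different $a$, and otherwise it depends on at most one $\tau_a$. So the $\lambda_\theta$ together form a $B$-linear map of diagrams
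\[ \lambda:\widehat R_s\to B\otimes\mathcal{P}(s),\qquad \lambda(h)=h\otimes1. \]
It is equivariant when $\gamma$ moves $\theta$ to the family with $\gamma\tau_a$ in position $a+\gamma$.

\emph{Step 3: The cohomology of $\mathcal{P}$.} The diagram $\mathcal{C}$ is the direct sum, over all faces $\tau$, of the constant coefficient system on the closed simplex $\tau$. So it has no higher cohomology. Consider the exact sequence
\[ 0\to\F_2\to\mathcal{P}\to\bigoplus_{a\in\Gamma}\mathcal{C}/\F_2\to0. \]
Since $\Delta$ is $(d+2)$-connected, $H^i(\mathcal{P})=0$ for $1\leq i\leq d+1$, and the sequence stays exact on $H^0$. The group $\Gamma$ permutes the summands on the right freely, so $H^0(\mathcal{P})/\F_2$ is a free $\F_2\Gamma$-module. Hence there is an equivariant retraction $H^0(\mathcal{P})\to\F_2$.

\emph{Step 4: The limit.} Localize $\widetilde R$ at each $s$, pull back along $f_s$, and push forward along $\lambda$. This gives a $\Gamma$-equivariant diagram over $J$ of thickenings of $B$ by $B\otimes\mathcal{P}(s)$. By Step 3, the connective cover of its homotopy limit is a thickening of $B$ by $B\otimes H^0(\mathcal{P})$ with an action of $\Gamma$. Push forward along the retraction to get an equivariant thickening $\widetilde B$ of $B$ by $B$.

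Let $\widetilde H$ be the pullback of $\widetilde R$ to $\F_2[h]$, with trivial action. Since $f_s(h)=h$, it maps compatibly and equivariantly to the whole diagram, and therefore to $\widetilde B$. This map sends $h$ to $h$, and it sends $Q(h)=h$ to $h$. That contradicts Lemma~\ref{lemma:symmetry}.
\end{proof}

\begin{theorem}[The Non-realization Theorem for Chow Rings]\label{theorem:chow}
For every $d\geq1$ there is an $n(d)$ with the following property. Let $M$ be a loopless matroid with a $\PG(n(d),2)$ minor, and let $X$ be a space whose mod $2$ cohomology vanishes in all degrees not divisible by $d$. Then there is no injective ring map
\[ \CH(M)\otimes\F_2\to H^*(X;\F_2) \]
that multiplies degrees by $d$. In particular, if $M$ has a $\PG(n(2),2)$ minor, then $\CH(M)$, with generators in degree two, is not the integral cohomology ring of any space.
\end{theorem}

\begin{proof}
Suppose that no $n(d)$ exists. Then for every $m$ there is a counterexample $(M,X)$ in which the projective geometry of $V_m$ is a minor of $M$. We may take it to be a spanning restriction of $M/F_0$ for a flat $F_0$. Send each nonzero member of $L_m$ to its join with $F_0$, and send $0$ to $\emptyset$. This identifies $L_m$ with a set of flats of $M$ that is closed under joins and contains the ground set. All nonzero ranks are shifted by the same constant $r(F_0)$, so $R\to\CH_2(L_m)$ is still an isomorphism in degrees less than $m$.

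Take the thickening of $H=H^*(X;\F_2)$ from Lemma~\ref{lemma:cochain}. Pull it back to $R$, and push it forward along the maps $H\to\CH_2(L_m)\to R/R^{\geq m}$, where the first comes from Lemma~\ref{lemma:duality}. The result is a thickening of $R$ by $R/R^{\geq m}$ with $Q(h)=h$. The fiber product over all $m$ is a thickening by $\prod_mR/R^{\geq m}$.

Each $R^j$ is finite. Taking limits degree by degree along a nonprincipal ultrafilter therefore gives an $R$-linear map $\prod_mR/R^{\geq m}\to\widehat R$. It sends $(h,h,\ldots)$ to $h$. The pushforward contradicts Lemma~\ref{lemma:monodromy}.

Finally, $\CH(M)$ has no torsion. So an isomorphism $H^*(X;\Z)\cong\CH(M)$ would give $H^*(X;\F_2)\cong\CH(M)\otimes\F_2$.
\end{proof}

For $d=1$ the theorem applies to all spaces. For the real toric variety of the Bergman fan of $M$, it says that the edge map $\CH(M)\otimes\F_2\to H^*(X;\F_2)$ of the Eilenberg--Moore spectral sequence has a kernel. This disagrees with the additive formula in \cite[Proposition 3.8]{Fr}. The proof given there identifies the differential of a cochain model with the Koszul differential. In the notation of that paper, however, the two differ on $s_1s_2$ by the term $\sum_jx_{1j}x_{2j}t_j$.

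\section{An explicit example: The Orlik--Solomon algebra of $\PG(3,2)$}

For a simple matroid $M$ on $E$, the algebra $\OS(M)$ is the exterior algebra over $\Z$ on $E$ modulo the boundaries of circuits. Let $A_\Z$ be the subalgebra generated by the differences $e-e'$. For any point $e_0$ we have $\OS(M)=A_\Z\otimes\Lambda(e_0)$, so $A_\Z$ is a retract of $\OS(M)$ as a ring.

In rank at most three, $\OS(M)$ is a cohomology ring. To see this, choose a basis of $(A^2_\Z)^*\subseteq\Lambda^2(A^1_\Z)^*$ and attach $2$-cells to a wedge of circles along corresponding products of commutators. Then multiply by a circle.

From now on $M=\PG(3,2)$, so $E=\F_2^4\setminus\{0\}$, and $A=A_\Z\otimes\Q$. For any complete flag of subspaces, the products with at most one point from each layer form a basis of $\OS(M)$, and the relations from lines suffice to reduce to this basis \cite{BZ1}. So $A$ is quadratic, and it is a free module over the subalgebra $A(F)$ belonging to any flat $F$.

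The holonomy Lie algebra $\fh$ of $A$ has generators $x_e$, $e\in E$. With $z_F=\sum_{e\in F}x_e$, its relations are $z_E=0$ and $[x_e,z_L]=0$ for each line $L$ and $e\in L$. It follows that $[x_e,z_F]=0$ for each flat $F$ and $e\in F$. We have dualities
\[ \fh_1=(A^1)^*,\qquad \fh_2^*=\ker(\Lambda^2A^1\to A^2),\qquad (A^2)^*=\ker(\Lambda^2\fh_1\to\fh_2). \]
The identity tensor $\omega\in A^1\otimes\fh_1$ satisfies $[\omega,\omega]=0$. The same definition gives a Lie algebra $\fh(F_7)$ for the Fano plane, and it gives $\fp$ for the graphic matroid of $K_4$.

A \emph{simplex} is an ordered tuple $(u_0,\ldots,u_k)$ of affinely independent vectors in $\F_2^4$. Our use of simplices is modelled on the configuration complexes of $K$-theory \cite{Sus}. The \emph{edges} of a simplex are the points $e_{ij}=u_i+u_j\in E$. The edges of a triangle form a line. The edges of a tetrahedron $T$ are six points of a plane $P_T$, whose seventh point we call $p_T$. For a triangle or a tetrahedron $T$, respectively, let $(\alpha_1,\alpha_2,\alpha_3)$ be
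\[ (e_{01},\ e_{12},\ e_{02})\qquad\textrm{or}\qquad(e_{01}+e_{23},\ e_{02}+e_{13},\ e_{03}+e_{12}), \]
with sums taken in $\OS^1(M)$. Put
\[ a_T=\alpha_1-\alpha_3,\qquad a_T'=\alpha_2-\alpha_3,\qquad W_T=\langle a_T,a_T'\rangle,\qquad \rho_T=a_T\wedge a_T'. \]
The form $\rho_T$ is alternating in the vertices and invariant under translation. Expanding shows that, for every tetrahedron $T$ and hence every $4$-simplex $S$,
\begin{equation}\label{eq:rho}
\rho_T=\sum_i(-1)^i\rho_{\partial_iT},\qquad \sum_i(-1)^i\rho_{\partial_iS}=0.
\end{equation}
In particular $a_Ta_T'=0$ in $A_\Z$ in both cases. So $x\mapsto a_T(x)\xi+a_T'(x)\eta$ defines a surjection $\pi_T:\fh\to\ff$. In degree two it is $g\mapsto\rho_T(g)[\xi,\eta]$.

\begin{lemma}[Locality lemma]\label{lemma:locality}
Let $m\in A^2\otimes\fh_3$ satisfy $[\omega,m]=0$. For every triangle or tetrahedron $T$ there is a $d_T\in A^1$, unique modulo $W_T$, with
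\[ \pi_Tm=[\pi_T\omega,\ d_T\otimes[\xi,\eta]]. \]
Choose the $d_T$ to depend only on $\rho_T$ and to change sign with it. For tetrahedra put $\varepsilon_T=d_T-\sum_i(-1)^id_{\partial_iT}$. Then:
\begin{itemize}
\item[(a)] $\varepsilon_T$ is supported on the six edges of $T$.
\item[(b)] $\sum_i(-1)^i\varepsilon_{\partial_iS}(z_P)=0$ for every $4$-simplex $S$, where $P$ is the plane of any facet of $S$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: Freeness.} The algebra $A$ is free over $\Q\oplus W_T$. For a triangle this subalgebra is $A(L)$. For a tetrahedron it suffices to treat $A(P_T)$, whose graded pieces have dimensions $1,6,8$. Let $L_0,\ldots,L_3$ be the lines of the faces. The elements $z_{L_k}$ form a basis of the dual of $A^1(P_T)/W_T$. For $a\in W_T$, $a''\in A^1(P_T)$ and $e\in L_k$, the value of $aa''$ on $z_{L_k}\wedge x_e$ is $-a(x_e)a''(z_{L_k})$. So the product $W_T\otimes(A^1(P_T)/W_T)\to A^2(P_T)$ is injective, and hence bijective, as required.

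Expand $\pi_Tm$ in a homogeneous basis of this free module. Since $[\pi_T\omega,\pi_Tm]=0$, the coefficients of the basis elements of degree two are central in $\ff$, and so they vanish. Thus $\pi_Tm\in W_T\otimes(A^1/W_T)\otimes\ff_3$. In other words, $\pi_Tm$ is a linear family of maps $D_v^T:\ff_1\to\ff_3$, indexed by $v\in W_T^\perp$, with
\[ D_v^T(\pi_Ty)=\pi_Tm(v\wedge y)\qquad\textrm{whenever }[v,y]=0. \]
The equation for $d_T$ says that $D_v^T=d_T(v)\,\ad[\xi,\eta]$. So $d_T$ exists if $D_v^T$ is inner for a spanning set of $v$, and it is then unique modulo $W_T$.

\emph{Step 2: Derivations into $\fp$.} For a tetrahedron or a $4$-simplex, number the vertices from $1$. Define a surjection $\kappa:\fh\to\fp$ by sending the generator of the edge $e_{ij}$ to $x_{ij}$, and all other generators to zero. Up to automorphisms of $\ff$, the five maps $\pi_k\kappa$ are the maps $\pi_T$ of the five simplices in the corresponding equation (\ref{eq:rho}). Let $S$ be a $4$-simplex, and let $T$ be the facet with vertices $1,2,3,4$. Consider three cases.
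\begin{itemize}
\item[1.] $\kappa=\kappa_T$ and $v=x_e$, where $e\notin P_T$.
\item[2.] $\kappa=\kappa_S$ and $v=z_{P_T}$.
\item[3.] $\kappa=\kappa_S$ and $v=x_e$, where $e=p_T$.
\end{itemize}
In each case $\kappa v=0$, and there are seven elements $y$ that commute with $v$. They are the $z_L-x_e$ for the lines $L\ni e$ in cases 1 and 3, and the generators of $P_T$ in case 2. They satisfy the bracket relations of $\fh(F_7)$, and their sum is $\pm v$. So $\kappa$ induces a homomorphism $\psi:\fh(F_7)\to\fp$.

If $y\wedge y'$ is one of the bracket relations, then $v\wedge y\wedge y'$ is a linear form on $A^3$, because $A$ is quadratic. Evaluate $\kappa[\omega,m]=0$ on it. This shows that $D(y)=\kappa m(v\wedge y)$ defines a derivation from $\fh(F_7)$ to $\fp$ along $\psi$.

We claim that $\psi$ is onto, and that its kernel is generated by one element $w$ of degree one that commutes with preimages of $x_{12}+x_{34}$ and $x_{13}+x_{24}$. In cases 1 and 2, the map $\psi$ deletes the seventh point, and $w$ is the generator of that point. In case 3 the images of the seven generators are
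\[ x_{12}+x_{34},\quad x_{13}+x_{24},\quad x_{14}+x_{23},\quad x_{15},\quad x_{25},\quad x_{35},\quad x_{45}. \]
They span $\fp_1$. The first three generators form a line, and their sum $w$ spans the kernel in degree one. So we may identify $\fp_1$ with the degree one part of $\fh(F_7)/(w)$. There the line $\{x_{12}+x_{34},x_{15},x_{25}\}$ has sum $2x_{34}$. Hence $x_{34}$ commutes with $x_{12}$, $x_{15}$ and $x_{25}$. By symmetry all relations of $\fp$ hold in $\fh(F_7)/(w)$, which proves the claim.

Now $Dw=0$ by Lemma~\ref{lemma:pentagon}(a). So $D$ descends to $\fp$, and it equals $\ad g$ for some $g\in\fp_2$ by Lemma~\ref{lemma:pentagon}(b). Lift $g$ to $\fh_2$. For each of the five simplices $T'$ belonging to $\kappa$ we get
\begin{equation}\label{eq:inner}
D_v^{T'}=\rho_{T'}(g)\,\ad[\xi,\eta].
\end{equation}

\emph{Step 3: Conclusion.} For a triangle with line $L$, the annihilator of $W$ is spanned by the $x_e$ with $e\notin L$. Each of them is covered by case 1, since some plane through $L$ misses $e$. For a tetrahedron $T$, choose a $4$-simplex $S\supset T$. The planes $P$ of the other four facets meet $P_T$ in the lines $L_k$. So $W_T^\perp$ is spanned by these $z_P$ and the $x_e$ with $e\notin P_T$, and they are covered by cases 2 and 1. Thus all $d_T$ exist.

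By (\ref{eq:inner}), the numbers $d_{T'}(v)$ satisfy the relation (\ref{eq:rho}) in each of the three cases. Case 1 says that $\varepsilon_T$ is supported on $P_T$. Since $\sum(-1)^i\varepsilon_{\partial_iS}=\sum(-1)^id_{\partial_iS}$, case 2 gives (b). The point $p_T$ lies in the plane of no other facet of $S$. So case 3 gives $\varepsilon_T(x_{p_T})=0$, which completes (a).
\end{proof}

\begin{theorem}[The Non-realization Theorem for Orlik--Solomon Algebras]\label{theorem:os}
There is no space $X$ with $H^*(X;\Z)\cong\OS(\PG(3,2))$ as graded rings. The same holds for every simple matroid that has a flat isomorphic to $\PG(3,2)$.
\end{theorem}

\begin{proof}
Suppose that $X$ exists. The Orlik--Solomon algebra of a flat is a retract of that of the matroid. So in both cases $A_\Z$ is a subring of $H^*(X;\Z)$ with a ring retraction $r$. The cohomology is finitely generated, so $r$ extends to rational coefficients. Apply Lemma~\ref{lemma:massey} to $\omega$ to get a lift $\omega+b$, and let $m\in A^2\otimes\fh_3$ be the image of its obstruction under $r$. Then $[\omega,m]=0$, and Lemma~\ref{lemma:locality} applies.

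\emph{Step 1: Half-integers.} For a triangle or a tetrahedron $T$, let $q_T$ be the function in Lemma~\ref{lemma:massey}(c) for $a_T,a_T'$. Parts (b) and (c) of that lemma give $\beta_T\in H^1(X;\Q)$ with
\[ \rho_T(b)+\beta_T\equiv\tfrac12q_T\pmod\Z, \]
and such that $\delta_T=d_T+r\beta_T$ satisfies $a_T\delta_T,\,a_T'\delta_T\in A^2_\Z$. We choose $\beta_T$ to depend only on $\rho_T$ and to change sign with it.

Suppose that $v\in W_T^\perp$ and $y$ are commuting integral elements of $\fh_1$ with $a_T(y)=1$. Evaluating $a_T\delta_T$ on $v\wedge y$ shows that $\delta_T(v)\in\Z$. For a tetrahedron, take $v=z_L$ for the line $L$ of a face, and for $y$ a generator of $L$. We get $\delta_T(z_L)\in\Z$. For a triangle, take $v=x_e$ with $e$ outside its line, and $y=z_{L'}$ for the line $L'$ through $e$ and $e_{01}$. We get that $\delta_T$ has integral coefficients outside the line. Its coefficients sum to zero, so we may change $d_T$ within its class modulo $W_T$ to make $\delta_T\in A^1_\Z$ for all triangles.

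Modulo two we have $q_T=\sum_i\alpha_i+\sum_{i<j}\alpha_i\alpha_j$, with products taken pointwise. In a tetrahedron $T$, each edge lies in two faces and each pair of adjacent edges lies in one. Hence $q_T+\sum_iq_{\partial_iT}\equiv\sigma_T$ modulo two, where $\sigma_T\in A^1_\Z$ is a sum of the six edges with three signs of each kind. Together with (\ref{eq:rho}) this gives
\[ \beta_T-\sum_i(-1)^i\beta_{\partial_iT}-\tfrac12\sigma_T\in H^1(X;\Z). \]
Apply $r$ and evaluate on $z_L$, where $L$ is the line of a face. Since $\sigma_T(z_L)$ is odd, we conclude that
\[ \varepsilon_T(z_L)\in\tfrac12+\Z. \]

\emph{Step 2: A cocycle.} For independent $a,b,c\in E$ put
\[ F(a,b,c)=2\,\varepsilon_{(0,a,b,c)}(z_L), \]
where $L$ is the line of the face opposite to $0$. This function is alternating, and its values are odd integers. Apply Lemma~\ref{lemma:locality}(b) to a $4$-simplex with first vertex $0$ and to the plane of the opposite facet. By Lemma~\ref{lemma:locality}(a), the result says that $F$ is a $2$-cocycle on the independence complex of $M$. That complex is shellable of dimension three \cite{Bj}, so its second cohomology vanishes. Hence there is an alternating function $G$ with
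\[ F(a,b,c)=G(a,b)+G(b,c)+G(c,a). \]
From here on, sums of points are taken in $\F_2^4$. Put
\[ s(a,b)=G(a,b)+G(b,a+b)+G(a+b,a). \]
Then $s(b,a)=s(a,a+b)=-s(a,b)$. For any $e$ outside the line through $a$ and $b$,
\[ s(a,b)=F(e,a,b)+F(e,b,a+b)+F(e,a+b,a), \]
so $s(a,b)$ is odd.

\emph{Step 3: The contradiction.} Let $T=(0,a,b,c)$. By Lemma~\ref{lemma:locality}(a), the sum of $\varepsilon_T(z_L)$ over the four faces is twice the sum of the coefficients of $\varepsilon_T$, which is zero. Move each vertex to the front by an even permutation and translate it to $0$. This gives
\[ F(a,b,c)+F(a,a+c,a+b)+F(b+c,b,a+b)+F(b+c,a+c,c)=0. \]
Grouping the twelve values of $G$ by lines, we get
\[ s(a,b)+s(b,c)+s(c,a)+s(a+c,a+b)=0. \]
Sum this equation over the four choices $c,\ c+a,\ c+b,\ c+a+b$ of the third vector. The last three terms cancel in pairs, and $4s(a,b)=0$ remains. But $s(a,b)$ is odd.
\end{proof}

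\end{document}
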